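\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\E}{\mathcal E}
\newcommand{\HL}{\mathrm H}
\newcommand{\quo}{/\!/}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Bar}

\begin{document}

\title[Cohomology of connected quasitriangular Hopf algebras]{Cohomology of finite dimensional connected quasitriangular Hopf algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Etingof--Ostrik finite generation conjecture for all finite-dimensional connected quasitriangular Hopf algebras in odd characteristic. We show that each of them is built from a twisted group algebra of an infinitesimal group scheme by successive extensions with truncated symmetric algebras as kernels, and that such extensions preserve finite generation. The conjecture follows for every connected Hopf algebra that is a cocentral extension with local kernel, and for all connected Hopf algebras with large abelian primitive space. We also treat duals and Drinfeld doubles under a hypothesis on the group scheme.
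\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Connected Hopf algebras are the noncocommutative counterparts of infinitesimal group schemes. In finite dimension they are a phenomenon of positive characteristic. Their explicit classification already involves many parametric families in dimension $p^3$ \cite{Wa}, so results on their representations in general cannot rest on a list. The basic problem is whether their cohomology is finitely generated, since the theory of support varieties depends on it.

Throughout, $k$ is an algebraically closed field of characteristic $p>2$. Hopf algebras and their modules are finite-dimensional. We write $\Rep H$ for the category of $H$-modules, $H^+=\ker\e$, and $\HL^\bullet(H)=\Ext_H^\bullet(k,k)$. Recall that $H$ is \emph{connected} if its coradical is $k$, or equivalently if $H^*$ is local. For a finite group scheme $G$ we write $\mathcal O(G)$ for the coordinate algebra and $kG$ for its dual. Thus $kG$ is connected exactly when $G$ is infinitesimal.

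\begin{definition}
A Hopf algebra $H$ has \emph{finitely generated cohomology} if
\begin{itemize}
\item[(a)] $\HL^\bullet(H)$ is a finitely generated algebra,
\item[(b)] $\Ext^\bullet_H(k,M)$ is a finitely generated $\HL^\bullet(H)$-module for every $M\in\Rep H$.
\end{itemize}
\end{definition}

Etingof and Ostrik \cite{EO} conjectured that every $H$ has this property; see \cite{Be} for a recent account. Friedlander and Suslin \cite{FS} proved it for cocommutative $H$. In characteristic zero it holds for small quantum groups \cite{GK} and for pointed Hopf algebras over abelian groups \cite{AAPW}. In characteristic $p$ it holds for the doubles $D(kG)$ \cite{FN,Ne} and for quasi-split abelian extensions \cite{AN}. For noncocommutative connected Hopf algebras, the closest earlier work is the case-by-case study in dimension $p^3$ by Erdmann, Solberg and Wang \cite{ESW}, together with the spectral sequence criteria of Nguyen, Wang and Witherspoon \cite{NWW}. Our main result has no restriction on the dimension and assumes no presentation or grading.

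\begin{thm}\label{thmA}
Every connected quasitriangular Hopf algebra has finitely generated cohomology.
\end{thm}

The case $R=1\ot1$ is the Friedlander--Suslin theorem for infinitesimal group schemes, which we use. We pass from it to the general case by a structure theorem.

Let $H$ be quasitriangular. A tensor subcategory of $\Rep H$ is always understood to be full and closed under subquotients. We call a tensor subcategory $\E$ \emph{infinitesimal} if it comes with a braided tensor equivalence $\E\simeq\Rep G$ for an infinitesimal group scheme $G$. For a $G$-module $V$, put
\[
\overline S(V)=S(V)/(v^p\mid v\in V).
\]
Through the equivalence, this defines a Hopf algebra $\overline S(V)$ in $\E$ for each $V\in\E$. A left coideal subalgebra $O\subseteq H$ is \emph{normal} if it is stable under the adjoint action $h\triangleright o=\sum h_1oS(h_2)$. In that case $H\quo O:=H/O^+H$ is a quotient Hopf algebra.

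\begin{definition}
A \emph{layer} of $H$ is a normal left coideal subalgebra $O$ for which there is an infinitesimal subcategory $\E\subseteq\Rep H$ such that
\begin{itemize}
\item[(a)] $O^+$ annihilates every object of $\E$,
\item[(b)] $O\cong\overline S(V)$ as $H$-module algebras, for some $V\in\E$.
\end{itemize}
\end{definition}

\begin{thm}\label{thmB}
Let $H$ be a connected quasitriangular Hopf algebra. There is a chain of quasitriangular quotients
\[
H=H^{(0)}\twoheadrightarrow H^{(1)}\twoheadrightarrow\cdots\twoheadrightarrow H^{(t)}
\]
such that
\begin{itemize}
\item[(a)] $H^{(i+1)}$ is the quotient of $H^{(i)}$ by a layer,
\item[(b)] $H^{(t)}$ is a Drinfeld twist of $kG$ for an infinitesimal group scheme $G$.
\end{itemize}
\end{thm}

\begin{thm}\label{thmC}
Let $O$ be a layer of a quasitriangular Hopf algebra $H$. If $H\quo O$ has finitely generated cohomology, then so does $H$.
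\end{thm}

Theorem \ref{thmA} follows from these two results and \cite{FS}, because twisting does not change the augmented algebra.

The theorem also applies to many Hopf algebras with no $R$-matrix. An extension $k\to K\to H\to B\to k$ is \emph{cocentral} if $B^*$ is central in $H^*$. Let $\mathscr X$ be the class studied by Wang \cite{Wa}: the connected Hopf algebras of dimension $p^{d+1}$, for some $d$, whose primitive space is abelian of dimension $d$.

\begin{thm}\label{thmD}
The following have finitely generated cohomology:
\begin{itemize}
\item[(a)] every connected Hopf algebra $H$ fitting into a cocentral extension $k\to K\to H\to B\to k$ with $K$ local,
\item[(b)] every Hopf algebra in $\mathscr X$.
\end{itemize}
\end{thm}

In (a) the kernel need be neither commutative nor cocommutative, and $B=k$ is allowed.

Our last result concerns doubles. Call an infinitesimal group scheme $G$ \emph{linearizable} if it has normal subgroup schemes $1=G_0\subseteq\cdots\subseteq G_t=G$ such that each $\mathcal O(G_i/G_{i-1})$, with the conjugation action, is isomorphic to some $\overline S(V_i)$ as a $G$-algebra. Solvable infinitesimal group schemes and Frobenius kernels of $\mathrm{GL}_n$ are examples. The condition is a variant of the quasilogarithm hypothesis of Friedlander and Negron \cite{FN}.

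\begin{thm}\label{thmE}
Let $H$ be connected, and let $\E\simeq\Rep G$ be an infinitesimal subcategory of $\Rep D(H)$. Suppose that $G$ is linearizable and that every simple $H$-module is a composition factor of the restriction of an object of $\E$. Then $D(H)$, $H$ and $H^*$ have finitely generated cohomology.
\end{thm}

We do not settle the conjecture for arbitrary connected Hopf algebras. The obstacle to our method is described in Section \ref{S:app}.

The proof of Theorem \ref{thmC} adapts a classical argument for central extensions, in which Kudo transgression is combined with the ascending chain condition; compare Golod \cite{Go} and Wilkerson \cite{Wi}. A layer need not be central, nor even a Hopf subalgebra. We construct the transgressive classes from a simplicial algebra, using Pirashvili's vanishing lemma in place of Steenrod operations. Theorem \ref{thmB} may be compared with the description of quasisymmetric categories in characteristic zero by Etingof and Gelaki \cite{EG1}.

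Section \ref{S:pre} collects the background. Theorem \ref{thmB} is proved in Section \ref{S:B}. Section \ref{S:con} constructs the transgressive classes, and Section \ref{S:C} uses them to prove Theorem \ref{thmC}. Section \ref{S:app} contains the applications.

\section{Preliminary results}\label{S:pre}

Hopf subalgebras and quotients of connected Hopf algebras are connected. More generally, the coradical of the image of a coalgebra lies in the image of its coradical \cite[Corollary 5.3.5]{Mo}.

A Hopf algebra $H$ is free, on either side, over every left coideal subalgebra $O$ \cite[Theorem 6.1]{Sk}. If $O$ is normal, then $O^+H=HO^+$. This ideal is therefore nilpotent whenever $O^+$ is.

The algebra $\HL^\bullet(H)$ is graded commutative, so it is noetherian once it is finitely generated. Finite generation of cohomology passes to a Hopf subalgebra $K\subseteq H$, by Shapiro's lemma $\Ext_K^\bullet(k,M)\cong\Ext^\bullet_H(k,\Hom_K(H,M))$.

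We regard $H$ as an algebra in $\Rep H$ by the adjoint action. For a submodule $V$ of this algebra and $X\in\Rep H$, the action map
\[
a_X:V\ot X\to X,\qquad v\ot x\mapsto vx,
\]
is $H$-linear and natural in $X$.

Now let $H$ be quasitriangular, with $R=\sum R^1\ot R^2$ and braiding $c(x\ot y)=\sum R^2y\ot R^1x$. The double braiding is the action of $\Omega=R_{21}R$. A module $X$ is \emph{transparent} if $c_{X,Y}c_{Y,X}=1$ for all $Y$. For a tensor subcategory $\E$, put
\[
N(\E)=\{(f\ot1)(\Omega)\mid f\text{ is a matrix coefficient of an object of }\E\}.
\]
The double braiding defines a morphism of algebras in $\Rep H$ from the coend $\int^{W\in\E}W^*\ot W$ to $H$, with image $N(\E)$. This is the Drinfeld map, and it is injective when $H$ is a Drinfeld double; see \cite[\S\S7.4, 9.4]{Maj}. If $\E\simeq\Rep G$, the coend is $\mathcal O(G)$ with the conjugation action. The identities
\[
(1\ot\Delta)(\Omega)=R_{21}\Omega_{13}R_{12},\qquad
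(1\ot h\triangleright)(\Omega)=\sum (S(h_1)\ot1)\,\Omega\,(h_2\ot1)
\]
show that $N(\E)$ is a normal left coideal subalgebra. A module $X$ is annihilated by $N(\E)^+$ if and only if $\Omega$ acts as the identity on $W\ot X$ for all $W\in\E$.

\begin{lem}\label{L:exchange}
Let $O$ be a normal left coideal subalgebra, and let $W$ be a module annihilated by $O^+$. For every module $X$, the action maps of $O$ satisfy
\[
a_{W\ot X}=(1\ot a_X)(c_{O,W}\ot1).
\]
\end{lem}
\begin{proof}
Since $\Delta(O)\subseteq H\ot O$, we have $a_{X\ot W}=a_X\ot1$. Naturality of $a$ and of $c$ gives
\[
a_{W\ot X}(1\ot c_{X,W})=c_{X,W}(a_X\ot1)=(1\ot a_X)(c_{O,W}\ot1)(1\ot c_{X,W}).
\]
Cancel $1\ot c_{X,W}$.
\end{proof}

Besides the finite generation theorem of \cite{FS}, we need two results from the literature. The first is the local case of \cite[Theorem 3.1]{EG2}; see also \cite[Corollary 1.3]{EG2}.

\begin{thm}[Etingof--Gelaki]\label{T:EG}
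If $(L,R)$ is a local triangular Hopf algebra, there is a twist $J\in L\ot L$ with $J_{21}^{-1}RJ=1\ot1$.
\end{thm}

Let $\mathcal P_d$ be the category of strict polynomial functors of degree $d$, and let $I^{(s)}\in\mathcal P_{p^s}$ be the Frobenius twist $V\mapsto V^{(s)}$. The second result is Pirashvili's lemma, in the form dual to \cite[Theorem 2.13]{FS}.

\begin{thm}\label{T:Pir}
If $F,F'$ are homogeneous strict polynomial functors of positive degrees with sum $p^s$, then $\Ext^\bullet_{\mathcal P_{p^s}}(F\ot F',I^{(s)})=0$.
\end{thm}

\section{Proof of Theorem \ref{thmB}}\label{S:B}

In this section $(H,R)$ is connected and quasitriangular, and $\E\subseteq\Rep H$ is the subcategory of transparent modules.

\begin{lem}\label{L:local}
There is a local Hopf subalgebra $L\subseteq H$ with $R\in L\ot L$.
\end{lem}
\begin{proof}
Let $L_1$ and $L_2$ be the spans of the first and second tensor factors of $R$. By \cite{Ra}, these are Hopf subalgebras, each is isomorphic or anti-isomorphic as an algebra to the dual of the other, and $L=L_1L_2$ is a Hopf subalgebra. Both $L_1$ and $L_2$ are connected, so both are local.

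A simple $L$-module contains a nonzero vector annihilated by $L_2^+$. It is therefore a quotient of $P=L/LL_2^+$. As a module over the local algebra $L_1$, the module $P$ is cyclic, so it has a unique maximal submodule. This contains every proper $L$-submodule. Hence $P$ has only one simple quotient over $L$, and $L$ is local.
\end{proof}

\begin{lem}\label{L:center}
The following hold:
\begin{itemize}
\item[(a)] Every simple $H$-module lies in $\E$.
\item[(b)] $\E$ is infinitesimal. If $H$ is triangular, it is a twist of $kG$ with $G$ infinitesimal.
\end{itemize}
\end{lem}
\begin{proof}
Put $N=N(\Rep H)$ and $\overline H=H\quo N$, so that $\E=\Rep\overline H$.

(a) We have $N\subseteq L$. Hence $N^+H$ is nilpotent and annihilates all simple modules.

(b) The quotient $\overline H$ is connected and triangular. Let $\overline L$ be the image of $L$. By Theorem \ref{T:EG}, a twist $J\in\overline L\ot\overline L$ trivializes the $R$-matrix of $\overline H$. Then $\overline H^J$ is cocommutative, say $\overline H^J=kG$, and $\E\simeq\Rep G$ as braided categories.

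Let $\Gamma$ be the group of components of $G$. The image of the local Hopf algebra $\overline L^J$ in $k\Gamma$ is $kP$ for a $p$-subgroup $P$. Twisting $k\Gamma$ back by the image of $J^{-1}$ gives a quotient of $\overline H$. This quotient is connected, and it contains a twist of $kP$. If $P\ne1$, that twist maps onto a twist of $kC_p$. But a twist of the commutative Hopf algebra $kC_p$ is $kC_p$ itself, which is not connected. Thus $P=1$ and the image of $J$ is $1\ot 1$. It follows that $k\Gamma$ is connected, so $\Gamma=1$.
\end{proof}

We say that a submodule $V$ of the adjoint module $H$ is \emph{primitive} if $V\in\E$, if $V$ annihilates all objects of $\E$, and if its action maps satisfy
\begin{equation}\label{E:Leib}
a_{X\ot Y}=a_X\ot1+(1\ot a_Y)(c_{V,X}\ot1)
\end{equation}
for all $X,Y\in\Rep H$. By Lemma \ref{L:center} (a), a primitive submodule lies in the Jacobson radical of $H$.

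\begin{lem}\label{L:prim}
If $H$ is not triangular, it has a nonzero primitive submodule.
\end{lem}
\begin{proof}
Choose $U\notin\E$ of minimal length. It is not simple, so there is an exact sequence $0\to U'\to U\to U''\to0$ with $U',U''\in\E$. The endomorphism $c_{X,U}c_{U,X}-1$ of $U\ot X$ vanishes on $U'\ot X$ and has image in $U'\ot X$. It induces morphisms
\[
\delta_X:U''\ot X\to U'\ot X.
\]
These are natural in $X$, vanish for $X\in\E$, and are not all zero. The hexagon identities give
\[
c_{X\ot Y,U}\,c_{U,X\ot Y}=(c_{X,U}\ot1)(1\ot c_{Y,U}c_{U,Y})(c_{U,X}\ot1),
\]
and therefore
\begin{equation}\label{E:delta}
\delta_{X\ot Y}=\delta_X\ot1+(c_{X,U'}\ot1)(1\ot\delta_Y)(c_{U'',X}\ot1).
\end{equation}

Put $W=U'^*\ot U''\in\E$ and $b_X=(\mathrm{ev}\ot1)(1\ot\delta_X):W\ot X\to X$. Since $U'$ is transparent,
\[
(\mathrm{ev}\ot1)(1\ot c_{X,U'})=(1\ot\mathrm{ev})(c_{U'^*,X}\ot1).
\]
Thus \eqref{E:delta} says that $b$ satisfies \eqref{E:Leib}. Take $X$ to be the regular module and set $\iota(w)=b_H(w\ot1)$. By naturality, $b_X(w\ot x)=\iota(w)x$ for every $X$. The $H$-linearity of $b_H$ gives $\iota(hw)=h\triangleright\iota(w)$. Hence $\iota(W)$ is a nonzero primitive submodule.
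\end{proof}

\begin{prop}\label{P:layer}
If $H$ is not triangular, it has a layer $O\ne k$.
\end{prop}
\begin{proof}
Let $V\ne0$ be primitive. Apply naturality of $a$ to the morphism $a_X:V\ot X\to X$. Since $a_V=0$, formula \eqref{E:Leib} gives
\[
a_X(1\ot a_X)=a_X\,a_{V\ot X}=a_X(1\ot a_X)(c_{V,V}\ot1).
\]
So the inclusion of $V$ extends to a map of $H$-module algebras $j:S(V)\to H$, where $S(V)$ is the symmetric algebra formed in $\E$. Let $\underline\Delta(o)=\sum o_{(1)}\ot o_{(2)}$ be the coproduct of $S(V)$ for which $V$ consists of primitive elements.

The algebra $S(V)$ acts on $X\ot Y$ in two ways: through $j$, and through $\underline\Delta$ and the braiding. By \eqref{E:Leib} the actions agree on $V$, so they are equal. Evaluating them on $1\ot1\in H\ot H$, we obtain
\begin{equation}\label{E:cop}
\Delta(j(o))=\sum j(o_{(1)})R^2\ot R^1\triangleright j(o_{(2)}).
\end{equation}

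In $\Rep G$, the $p$-th powers span a submodule $V^{(1)}\subseteq S^p(V)$ consisting of primitive elements. The comparison of the two actions shows that $j(V^{(1)})$ is again a primitive submodule of $H$. It lies in the span of the products of $p$ elements of $V$. The Jacobson radical is nilpotent, so iterating this operation eventually gives zero. Replace $V$ by the last nonzero submodule so obtained. Then $j$ factors through a map $j:\overline S(V)\to H$.

We claim that this map is injective. Let $\mathfrak a$ be its kernel. The operator
\[
h\ot h'\mapsto\sum hR^2\ot R^1\triangleright h'
\]
on $H\ot H$ is invertible, since $R_{21}$ is a unit of the local algebra $L^{\mathrm{op}}\ot L$. Hence \eqref{E:cop} implies
\[
\underline\Delta(\mathfrak a)\subseteq\mathfrak a\ot\overline S(V)+\overline S(V)\ot\mathfrak a.
\]
After transport to $\Rep G$, the ideal $\mathfrak a$ is a coideal of the ordinary Hopf algebra $k[z_1,\dots,z_m]/(z_1^p,\dots,z_m^p)$ that meets the primitive space $V$ in zero. This Hopf algebra is connected, so $\mathfrak a=0$ by \cite[Lemma 5.3.3]{Mo}.

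The image $O$ of $j$ is an $H$-module subalgebra, and it is a left coideal by \eqref{E:cop}. Its augmentation ideal is generated by $V$, and so annihilates $\E$. Thus $O$ is a layer.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmB}.} If $H$ is triangular, use Lemma \ref{L:center} (b). Otherwise choose $O$ as in Proposition \ref{P:layer}. Then $H\quo O$ is connected, quasitriangular and of smaller dimension, and we conclude by induction. \qed

\section{A general construction}\label{S:con}

For an augmented algebra $A$, let $\Br(A)$ be the reduced bar complex, with $(A^+)^{\ot j}$ in homological degree $j$. Its dual $C^\bullet(A)$ is a differential graded algebra with cohomology $\Ext_A^\bullet(k,k)$.

We first work with $A=\overline S(V)$ as a functor of the vector space $V$. The algebras $A^{\ot n}$, $n\ge0$, form a simplicial algebra. The two outer faces apply the augmentation to the first or last factor, and the inner faces multiply adjacent factors. Form the double complex whose $n$-th column is $\Br(A^{\ot n})$, and let $\mathcal B$ be its total complex modulo the column $n=0$. The first column $\Br(A)[1]$ is a subcomplex of $\mathcal B$. We indicate polynomial degree in $V$ by a subscript, so that $\mathcal B_d$ is a complex in $\mathcal P_d$.

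Recall the natural isomorphism
\begin{equation}\label{E:ext}
\Ext^\bullet_A(k,k)=\Lambda(V^*)\ot S(V^{*(1)}),
\end{equation}
with $V^*$ in cohomological degree $1$ and $V^{*(1)}$ in degree $2$. For $q=p^r$, the $q$-th powers give a natural inclusion $V^{*(r+1)}\subseteq S^q(V^{*(1)})$. We denote its dual by
\[
\tau_r:\Tor^A_{2q}(k,k)_{pq}\to V^{(r+1)}.
\]

\begin{prop}\label{P:univ}
Let $q=p^r$ and $d=pq$. In the derived category of $\mathcal P_d$ there is a morphism $\mathcal B_d\to I^{(r+1)}[2q+1]$ whose restriction to the first column induces $\tau_r$ on homology.
\end{prop}
\begin{proof}
The summand $\Lambda^a\ot S^b$ of \eqref{E:ext} has polynomial degree $a+pb$. When this equals $pq$, its cohomological degree is
\[
a+2b=2q+(p-2)(q-b)\ge2q.
\]
Thus $\Br(A)_d$ has no homology below degree $2q$. Truncation followed by $\tau_r$ gives a morphism $\Br(A)_d\to I^{(r+1)}[2q]$. It remains to prove that the inclusion $\Br(A)_d[1]\to\mathcal B_d$ induces an isomorphism on $\Ext^\bullet(-,I^{(r+1)})$.

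Call a functor \emph{decomposable} if it is a direct sum of tensor products of two functors of positive degree. By Theorem \ref{T:Pir}, a complex of decomposable functors in nonnegative homological degrees has no $\Ext$ into $I^{(r+1)}$.

The terms of $\mathcal B_d$ with $j\ge2$ are decomposable. In the row $j=1$, the term $(A^{\ot n})_d$ is the direct sum of a decomposable functor and
\[
\mathcal N_n=\bigoplus_{i=1}^n k^{\ot(i-1)}\ot A_d\ot k^{\ot(n-i)}.
\]
The $\mathcal N_n$ form a subcomplex $\mathcal N\subseteq\mathcal B_d$. Up to a shift, it is the complex associated with the nerve of the additive group $A_d$, regarded as a simplicial vector space. Its homology is therefore $A_d$, in the column $n=1$. Both $\mathcal B_d/\mathcal N$ and $\Br(A)_d[1]/A_d[2]$ have decomposable terms. Hence the inclusions of $A_d[2]$ into $\mathcal B_d$ and into $\Br(A)_d[1]$ both induce isomorphisms on $\Ext^\bullet(-,I^{(r+1)})$. This proves the claim.
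\end{proof}

Now let $O\cong\overline S(V)$ be a layer of a quasitriangular Hopf algebra $H$, with associated subcategory $\E\simeq\Rep G$. Write $\E=\Rep\overline H$ for a quotient Hopf algebra $\overline H$, and put $Q=H\quo O$. The map $H\to\overline H$ factors through $Q$. The ideal $O^+$ is nilpotent, since this holds in $\Rep G$.

Let $O_n=O^{\ot n}$ be the tensor power of the algebra $O$ in the symmetric category $\E$. The $O_n$ form a simplicial algebra in $\E$, which corresponds to the one considered above. Consider the smash products
\[
T_n=O_n\#H,\qquad \overline T_n=O_n\#\overline H.
\]
Clearly $\overline T_\bullet$ is a simplicial algebra. We give the spaces $T_n=O^{\ot n}\ot H$ the simplicial structure of the two-sided bar construction $B(k,O,H)$. Its last face is
\[
d_n(o\ot o'\#h)=o\#o'h,\qquad o\in O_{n-1},\ o'\in O,\ h\in H.
\]

\begin{lem}\label{L:simp}
With this structure $T_\bullet$ is a simplicial augmented algebra. The projections $T_\bullet\to\overline T_\bullet$ and $T_\bullet\to Q$ are maps of simplicial algebras, and the second is a weak equivalence.
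\end{lem}
\begin{proof}
All structure maps except the last face come from algebra maps in $\E$. To treat $d_n$, let $X$ be a $T_{n-1}$-module, with $H$-linear action map $\mu:O_{n-1}\ot X\to X$. Naturality of $a$ and Lemma \ref{L:exchange} give
\[
a_X(1\ot\mu)=\mu\,a_{O_{n-1}\ot X}=\mu(1\ot a_X)(c_{O,O_{n-1}}\ot1).
\]
This says that $\mu(1\ot a_X)$ is an action of the tensor product algebra $O_{n-1}\ot O$. It is $H$-linear, so $X$ becomes a $T_n$-module on which each $t$ acts as $d_n(t)$. Taking $X$ to be the regular module shows that $d_n$ is an algebra map.

The projections are simplicial because $O^+$ maps to zero in $Q$. Finally, $H$ is free over $O$, so $\pi_\bullet(T_\bullet)=\Tor^O_\bullet(k,H)$ is $Q$, concentrated in degree zero.
\end{proof}

Let $\mathcal C(T)$ be the total complex of the first quadrant double complex $C^j(T_n)$. Its differential is $D=\partial+(-1)^nd$, where $\partial$ is the alternating sum of the cofaces. We write $x^n$ for the component of $x\in\mathcal C(T)$ in $C^\bullet(T_n)$. Cup product with cochains pulled back from $Q$ makes $\mathcal C(T)$ a right $C^\bullet(Q)$-module.

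By Lemma \ref{L:simp} and the Eilenberg--Zilber theorem, $(T_\bullet^+)^{\ot j}\to(Q^+)^{\ot j}$ is a weak equivalence for every $j$. Hence
\begin{equation}\label{E:total}
\HL^\bullet(\mathcal C(T))\cong\HL^\bullet(Q)
\end{equation}
as right $\HL^\bullet(Q)$-modules.

Since $G$ is infinitesimal, there is an $r_0$ such that $G$ acts trivially on $V^{(r+1)}$ for all $r\ge r_0$. Working in $\Rep G$, choose a basis $y_1,\dots,y_m$ of $V^{*(1)}$. For $r\ge r_0$ the classes $y_i^{p^r}$ are invariant. They therefore correspond to $\overline H$-invariant classes
\[
\eta_{i,r}\in\Ext^{2p^r}_O(k,k).
\]
A tensor equivalence preserves bar complexes and multiplication by invariant classes. So \eqref{E:ext} shows that, for each $r\ge r_0$,
\begin{equation}\label{E:finite}
\Ext_O^\bullet(k,k)\text{ is a finitely generated module over }k[\eta_{1,r},\dots,\eta_{m,r}].
\end{equation}

\begin{prop}\label{P:kappa}
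For $1\le i\le m$ and $r\ge r_0$, there is a cocycle $\kappa_{i,r}\in\mathcal C(T)$ of degree $2p^r+1$ such that
\begin{itemize}
\item[(a)] $\kappa_{i,r}^0=0$,
\item[(b)] the restriction of $\kappa_{i,r}^1$ to $O\#1\subseteq T_1$ represents $\eta_{i,r}$.
\end{itemize}
\end{prop}
\begin{proof}
It suffices to construct the cocycle for $\overline T_\bullet$ and pull it back. Put
\[
F_n=k\ot_{O_n}B(\overline T_n,\overline T_n,k),
\]
using the normalized bar resolution. This is a complex of free $\overline H$-modules, and $\Hom_{\overline H}(F_n,k)=C^\bullet(\overline T_n)$.

With the diagonal $\overline H$-action, $P_n=B(O_n,O_n,k)$ is also a resolution of $k$ by $\overline T_n$-modules. We have quasi-isomorphisms
\[
B(\overline T_n,\overline T_n,k)\longleftarrow\operatorname{Tot}B(\overline T_n,\overline T_n,P_n)\longrightarrow P_n
\]
of complexes that are free over $O_n$, and they commute with the face maps. Applying $k\ot_{O_n}-$ connects $F_n$ to $\Br(O_n)$ by quasi-isomorphisms of complexes of $\overline H$-modules.

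Let $\mathcal F$ be the total complex of the $F_n$ modulo the column $n=0$. It follows that, in the derived category of $\E$, the complex $\mathcal F$ is isomorphic to the complex corresponding to $\mathcal B(V)$, compatibly with first columns. On the homology of the first column, this isomorphism is the canonical identification of two computations of $\Tor^O_\bullet(k,k)$. It therefore agrees with the map induced by $O\subseteq\overline T_1$.

Evaluation at $V$ is an exact functor $\mathcal P_d\to\Rep G$. Project $\mathcal B(V)$ to its summand of degree $d=p^{r+1}$, apply Proposition \ref{P:univ}, and take the $i$-th coordinate of the trivial module $V^{(r+1)}$. This gives a morphism $\mathcal F\to k[2p^r+1]$ in the derived category of $\E$. As $\mathcal F$ consists of free modules in nonnegative homological degrees, the morphism is represented by a chain map. Up to sign, this chain map is the required cocycle.
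\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{S:C}

We keep the notation of Section \ref{S:con} and assume that $Q$ has finitely generated cohomology.

\begin{lem}\label{L:lift}
For sufficiently large $r$, there are classes $\zeta_1,\dots,\zeta_m\in\HL^{2p^r}(H)$ whose restrictions to $O$ are $\eta_{1,r},\dots,\eta_{m,r}$.
\end{lem}
\begin{proof}
Fix $i$ and omit it from the notation. By \eqref{E:total}, the classes $[\kappa_r]$ lie in a noetherian $\HL^\bullet(Q)$-module. So for every sufficiently large $r$ there are cocycles $\gamma_s\in C^\bullet(Q)$, of degrees $2p^r-2p^s>0$, and an element $b\in\mathcal C(T)$ of degree $2p^r$ such that
\[
\kappa_r-\sum_{r_0\le s<r}\kappa_s\cup\gamma_s=Db.
\]
The component with $n=0$ says that $b^0\in C^{2p^r}(H)$ is a cocycle. The component with $n=1$ is
\[
\kappa_r^1-\sum_s\kappa_s^1\cup\gamma_s=d_0^*b^0-d_1^*b^0-db^1.
\]
Restrict this equation to $O\#1\subseteq T_1$. On this subalgebra, both $d_0$ and the projection to $Q$ factor through the augmentation. Hence $d_0^*b^0$ and all the $\gamma_s$ restrict to zero. The face $d_1$ restricts to the inclusion $O\subseteq H$. Thus $-[b^0]$ restricts to $\eta_r$.
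\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmC}.} A class $\zeta\in\HL^{\mathrm{ev}}(H)$ acts on each object $X$ of the bounded derived category by $\zeta\ot1_X$. These actions commute with all morphisms. With $\zeta_i$ as in Lemma \ref{L:lift}, define the usual Koszul objects
\[
X_0=k,\qquad X_i=\operatorname{cone}\bigl(\zeta_i:X_{i-1}[-2p^r]\to X_{i-1}\bigr)\quad(1\le i\le m).
\]

Let $k[\zeta_1,\dots,\zeta_m]$ act on $\Ext^\bullet_O(X_i,k)$ through the first argument. This module is finitely generated for $i=0$ by \eqref{E:finite}, and then for all $i$ by the long exact sequences. Each $\zeta_j$ acts nilpotently on $X_m$. Therefore $\Ext_O^\bullet(X_m,k)$ is finite-dimensional. Since $H$ is free over $O$, this means that
\[
Y=Q\ot_H^{\mathbf L}X_m\simeq k\ot_O^{\mathbf L}X_m
\]
lies in the bounded derived category of $Q$.

Let $\mathcal A\subseteq\HL^{\mathrm{ev}}(H)$ be generated by the $\zeta_i$ and the image of $\HL^{\mathrm{ev}}(Q)$. It is a finitely generated commutative algebra. A simple $H$-module $M$ is a $Q$-module, because $O^+H$ is nilpotent. For such $M$,
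\[
\Ext_H^\bullet(X_m,M)\cong\Ext_Q^\bullet(Y,M).
\]
The right side is finitely generated over $\HL^{\mathrm{ev}}(Q)$. Indeed, $Y$ is built from finitely many shifted $Q$-modules $Z$, and $\Ext^\bullet_Q(Z,M)\cong\Ext^\bullet_Q(k,M\ot Z^*)$. By induction on length, $\Ext_H^\bullet(X_m,M)$ is finitely generated over $\mathcal A$ for every $H$-module $M$.

Put $E_i=\Ext_H^\bullet(X_i,M)$. The triangle defining $X_i$ embeds $E_{i-1}/\zeta_iE_{i-1}$ into $E_i$, up to a shift. The graded module $E_{i-1}$ is bounded below and $\zeta_i$ has positive degree. So finite generation of $E_i$ over $\mathcal A$ implies that of $E_{i-1}$. Descending to $i=0$, we find that $\Ext_H^\bullet(k,M)$ is finitely generated over $\mathcal A$ for every $M$. The case $M=k$ shows that $\HL^\bullet(H)$ is a finitely generated algebra. \qed

\medskip
This also completes the proof of Theorem \ref{thmA}.

\section{Proofs of Theorems \ref{thmD} and \ref{thmE}}\label{S:app}

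Let $H$ be connected, and put $A=H^{*\mathrm{cop}}$ and $D=D(H)$. We use the conventions of \cite[Chapter IX]{Ka}. Thus $D=A\ot H$ as a coalgebra, its $R$-matrix is $R=\sum h_i\ot h^i$ for dual bases $h_i\in H$ and $h^i\in A$, and
\begin{equation}\label{E:double}
hf=\sum f\bigl(S^{-1}(h_3)\,?\,h_1\bigr)\,h_2,\qquad h\in H,\ f\in A.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thmD} (a).} Let $\pi:H\to B$ be the projection. Cocentrality means that $\sum\pi(h_1)\ot h_2=\sum\pi(h_2)\ot h_1$. It implies
\[
\sum\pi\bigl(S^{-1}(h_3)h_1\bigr)\ot h_2=1\ot h.
\]
Together with \eqref{E:double}, this gives $H(B^*)^+\subseteq(B^*)^+H$. As $B^*$ is a central Hopf subalgebra of $A$, the space $(B^*)^+D$ is a Hopf ideal of $D$. The quotient is quasitriangular, contains $H$, and equals $K^{*\mathrm{cop}}\ot H$ as a coalgebra. It is connected because $K$ is local. By Theorem \ref{thmA} it has finitely generated cohomology, and so does its Hopf subalgebra $H$. \qed

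\medskip
\noindent\textbf{Proof of Theorem \ref{thmD} (b).} By \cite{Wa}, every $H\in\mathscr X$ is a cocentral extension with kernel $u(\mathfrak h)$, where $\mathfrak h$ is its abelian primitive space. Moreover, $H$ is generated by $u(\mathfrak h)$ and an element $x$ with $[x,\mathfrak h]\subseteq\mathfrak h$.

Write $\mathfrak h=\mathfrak t\oplus\mathfrak n$, with $\mathfrak t$ a torus and $\mathfrak n$ $p$-nilpotent. The torus is spanned by $p$-th powers, and these commute with $x$. Hence $u(\mathfrak t)$ is central and semisimple. It follows that $H'=H\quo u(\mathfrak t)$ is a direct factor of the algebra $H$, namely one through which the counit factors. It therefore suffices to treat $H'$. This is a cocentral extension with local kernel $u(\mathfrak n)$, so (a) applies. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmE}.} Let $1=G_0\subseteq\cdots\subseteq G_t=G$ be as in the definition of linearizability. Let $\E_i\subseteq\E$ correspond to $\Rep(G/G_i)$, and put
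\[
N_i=N(\E_i)\subseteq D,\qquad D_i=D\quo N_i.
\]
Then $D_t=D$. Since $\E$ is symmetric, all its objects are $D_0$-modules.

We first show that $D_0$ is connected. Restricting the matrix coefficients of objects of $\E$ to $H$ gives a subcoalgebra $A'\subseteq A$. By hypothesis, $A'$ contains the coradical of $A$. For $W\in\E$, the elements $R\in H\ot A$ and $R_{21}^{-1}\in A\ot H$ act in the same way on $W\ot D_0$. Taking matrix coefficients in the first factor, we see that the image of $A'$ in $D_0$ lies in the image of $H$. Hence the image of $A'$ is connected, and therefore so is the image of $A$. As a coalgebra, $D_0$ is a quotient of the tensor product of the images of $A$ and $H$, so it is connected. By Theorem \ref{thmA}, it has finitely generated cohomology.

The Drinfeld map identifies the algebra $N_i$ in $\E$ with $\mathcal O(G/G_i)$. Since $D$ is free over $N_{i-1}$, the image of $N_{i-1}$ in $D_i$ is
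\[
N_{i-1}/N_i^+N_{i-1}\cong\mathcal O(G_i/G_{i-1})\cong\overline S(V_i).
\]
This image is a normal left coideal subalgebra whose augmentation ideal annihilates $\E$. It is thus a layer of $D_i$, with quotient $D_{i-1}$. Applying Theorem \ref{thmC} for $i=1,\dots,t$ shows that $D$ has finitely generated cohomology. The same then holds for its Hopf subalgebras $H$ and $A$. \qed

\begin{example}\normalfont
A subcategory $\E$ as in Theorem \ref{thmE} exists in both situations considered earlier, so only linearizability has to be checked.
\begin{itemize}
\item[(a)] If $H$ is quasitriangular, then $\Rep H$ is a braided subcategory of $\Rep D$. By Lemma \ref{L:center}, we may take the transparent $H$-modules.
\item[(b)] If $H$ is as in Theorem \ref{thmD} (a), then $B=kG$ with $G$ infinitesimal. The formula $fh\mapsto f(1)\pi(h)$ defines a Hopf algebra map $D\to B$ sending $R$ to $1\ot1$. Since $K^+H$ is nilpotent, we may take $\E=\Rep B$.
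\end{itemize}
\end{example}

\begin{example}\normalfont
A solvable infinitesimal group scheme $G$ is linearizable. Refine its derived series by kernels of Frobenius and Verschiebung to obtain a normal series with factors $\alpha_p^m$ or $\mu_p^m$. The algebra $\mathcal O(\alpha_p^m)$ is the truncated symmetric algebra on its primitive space, and $G$ acts trivially on $\mu_p^m$.

The Frobenius kernels of $\mathrm{GL}_n$ are also linearizable. In the series of Frobenius kernels, each factor has the coordinates $t_{ij}-\delta_{ij}$, and conjugation acts linearly on them.
\end{example}

For an arbitrary connected $H$, the double $D(H)$ need not be connected. The proof of Lemma \ref{L:center} (a) then fails, and our argument gives no way to find a layer. We leave the following open.

\begin{ques}
Does every connected Hopf algebra have finitely generated cohomology? Can linearizability be dropped from Theorem \ref{thmE}, as it can for $H=kG$ by \cite{Ne}?
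\end{ques}

\end{document}
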